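\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newcommand{\Prob}{\mathsf{P}}
\newcommand{\Expect}{\mathsf{E}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{Optimal Delay for Quickest Detection of Correlation Patterns in Large Random Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines, to first order and among all stopping rules, the minimax delay for detecting the onset of correlation between the columns of a sequence of $n\times p$ elliptically contoured random matrices. The number of rows is fixed, and the locations, scales and shaping functions are unknown. The post-change correlation matrix is sparse and contains, at unknown positions, $m$ copies of a small pattern such as a correlated pair or a hub. The optimal delay is an explicit function of $p$, $m$, the mean time to false alarm $\beta$, and the R\'enyi divergences of the sub-patterns. One stopping rule attains it without knowing the pattern or $m$. In the purely high dimensional regime, with $m$ proportional to $p$, the optimal delay is $\log\log\beta$ divided by a constant that depends only on $n$ and the maximal coherence of the pattern. This remains true when the pre-change matrix is an unknown sparse matrix of smaller coherence. By contrast, every rule based on a per-matrix summary such as the maximal kNN coherence has delay at least of order $\log\beta$.
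\end{abstract}

\section{Introduction}

Monitoring systems often record far more variables than samples in each reporting period, and the event of interest is often a change in how the variables move together. A few sensors near an intruder become correlated, or a node of a network becomes a hub. The variables involved are not known in advance, and their levels and scales may drift for unrelated reasons.

Banerjee, Firouzi and Hero \cite{bfh} posed this as a quickest change detection (QCD) problem for elliptically contoured $n\times p$ matrices with $n$ fixed and $p$ large. They reduce each matrix to its maximal $k$ nearest neighbor (kNN) coherence and apply Lorden's test to the resulting scalars. For a diagonal pre-change dispersion matrix, and within the large $p$ approximation of \cite{hr}, their rule is asymptotically optimal among rules that use this statistic. Their work leaves open what the best delay is when the whole matrix may be used, how much the reduction loses, and what is optimal when the pre-change correlations are unknown. We answer the first two questions, and we answer the third in the purely high dimensional regime.

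There are three main difficulties.
\begin{enumerate}
\item The classical theory \cite{lorden,pollak,lai} keeps the model fixed as the mean time to false alarm $\beta$ grows. Here the cost of searching for the affected variables can dominate.
\item Counts of tuples that look correlated have heavy upper tails, because $w$ nearly parallel columns create about $w^2/2$ large correlations. False alarms, however, must be controlled at probability $1/\beta$.
\item The likelihood ratio is a sum over all ways of grouping the columns, and correlations outside the pattern can imitate parts of it.
\end{enumerate}

Later work on online detection of covariance changes includes a robust version of the coherence rule \cite{abr}, subspace procedures \cite{xxm}, $U$-statistics \cite{lili} and spectral statistics \cite{bao}. To our knowledge, no earlier result identifies the optimal delay among all rules for a sparse correlation change as $p$ grows.

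The closest sequential result is that of Chan \cite{chan}, for mean shifts in many independent Gaussian streams. He finds the sharp constant when the delay is logarithmic in the number of streams, and the exponent when it is polynomial. For correlated pairs, our formula is the one that his analysis and sparse mixture theory \cite{dj,cw} would suggest if the $\binom p2$ pairs were independent streams. In particular, a $\log\log\beta$ term is implicit in his constant at critical sparsity. The formula for larger patterns has no counterpart in that model.

For fixed sample size, thresholding tests for sparse covariance alternatives are studied in \cite{cgq}. Detection of hidden dependent pairs between two samples is the broken sample problem \cite{bh,tamir,jwx}, in which the relevance of the $\chi^2$ divergence was established for vanishing error probabilities. Optimization over sub-patterns is familiar from planted subgraph problems \cite{mossel,lee}. Our rule borrows correlation screening from \cite{hr}, and the idea of checking a screened set on fresh data from \cite{wr}.

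Section~\ref{sec:prob} states the problem and Section~\ref{sec:info} defines the delay formula. Section~\ref{sec:qcd} gives the stopping rule and the theorems, and Section~\ref{sec:ex} specializes them to pairs and hubs. The main proofs are in the appendix. The contributions are as follows.
\begin{enumerate}
\item We find the first-order minimax delay for every pattern of bounded size, at all relative growth rates of the dimension, the number of copies and $\log\beta$, provided $\beta$ is large compared with the delay. A single rule attains it (Theorem~\ref{thm:main}).
\item When $p\to\infty$ first and a fixed fraction of the variables is affected, we show that the optimal delay is of order $\log\log\beta$, and we find the constant. Not knowing a sparse pre-change matrix of smaller coherence costs nothing to first order (Theorem~\ref{thm:unknown}).
\item We show that in this regime every permutation invariant per-matrix summary of the sample correlations gives an exponentially larger delay (Theorem~\ref{thm:summary}).
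\end{enumerate}

\section{Problem Description}\label{sec:prob}

Fix $n\ge3$. We observe independent $n\times p$ matrices $\mathbb X(t)$, $t\geq1$, with densities
\[
h_t\big(\operatorname{trace}\{(\mathbb X-\mathbf 1\boldsymbol\mu_t^T)\boldsymbol\Sigma_t^{-1}(\mathbb X-\mathbf 1\boldsymbol\mu_t^T)^T\}\big),
\qquad \boldsymbol\Sigma_t=\boldsymbol\Delta_t\bC_t\boldsymbol\Delta_t .
\]
Here $\bC_t$ is a positive definite correlation matrix and $\boldsymbol\Delta_t$ is a positive diagonal matrix. The nuisance parameters $(\boldsymbol\mu_t,\boldsymbol\Delta_t,h_t)$ form an arbitrary unknown sequence. Before the change point $\gamma$, $\bC_t$ equals a fixed matrix in a class $\cC_0$ that contains $\bI$. From $\gamma$ on, it equals a fixed matrix in a class $\cC_1$.

To define $\cC_1$, fix integers $q\ge2$ and $s\ge q-1$, and a number $\lambda\in(0,1)$. Fix also a nonempty compact set $\cB$ of $q\times q$ correlation matrices with eigenvalues at least $\lambda$, such that $\bI\notin\cB$. Its elements are called \emph{patterns}. A \emph{tuple} is an ordered list of distinct column indices. For $1\le m\le p/(2q)$, the class $\cC_1$ consists of the $p\times p$ correlation matrices that have
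\begin{enumerate}
\item eigenvalues at least $\lambda$, and at most $s$ nonzero off-diagonal entries in each row;
\item $m$ disjoint $q$-tuples, called \emph{copies}, whose principal submatrices belong to $\cB$.
\end{enumerate}
The copies may carry different patterns, and they may be correlated with each other and with the remaining variables.

For example, let $q=k+1$, and let $\cB$ contain all the patterns with $|B_{1b}|\ge\eta$ for $b=2,\dots,q$. Then a copy is a hub of degree $k$. For $m=1$, the class $\cC_1$ consists of the matrices satisfying 1) whose maximal kNN coherence is at least $\eta$.

We use the criterion of Pollak \cite{pollak}. For $\beta\geq e$, let
\begin{equation}\label{eq:pollak}
D^*=\inf_\tau\ \sup\ \Expect_\gamma[\tau-\gamma+1\mid\tau\ge\gamma].
\end{equation}
The supremum is over $\gamma$, $\cC_0$, $\cC_1$ and the nuisance sequence. The infimum is over all stopping times of the full data, possibly randomized, that satisfy $\Expect_\infty[\tau]\ge\beta$ for every matrix in $\cC_0$ and every nuisance sequence. We write $L=\log\beta$ throughout.

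\section{Information in a Correlation Pattern}\label{sec:info}

Let $d=n-1$. The Z-score $Z_a(t)$ is column $a$ of $\mathbb X(t)$, centered and scaled to unit length. It lies on a sphere $\mathbb S$, which we identify with the unit sphere of $\mathbb R^d$. The sample correlations are $R_{ab}(t)=Z_a(t)^TZ_b(t)$.

The matrix $\mathbb X(t)-\mathbf 1\boldsymbol\mu_t^T$ is a positive random multiple of a uniformly distributed direction in $\mathbb R^{n\times p}$, multiplied on the right by $\bC_t^{1/2}\boldsymbol\Delta_t$. Hence the Z-scores have the same law as the column directions of a $d\times p$ matrix with i.i.d.\ $\mathcal N(0,\bC_t)$ rows, whatever the nuisance parameters.

Let $U$ denote the uniform law on any product of copies of $\mathbb S$. The Z-scores of $v$ variables with correlation matrix $\bA$ have $U$-density
\begin{equation}\label{eq:g}
g_{\bA}(z)=c_{v,d}\,(\det\bA)^{-d/2}\int_{\mathbb R_+^v}\exp\Big(-\frac12\sum_{a,b}(\bA^{-1})_{ab}\,x_ax_b\,z_a^Tz_b\Big)\prod_a x_a^{d-1}\,dx .
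\end{equation}
Put
\[
\psi_{\bA}(\theta)=\log\Expect_{\bA}[g_{\bA}^\theta],\qquad I_{\bA}=\psi_{\bA}'(0)=\Expect_{\bA}[\log g_{\bA}].
\]
Thus $\psi_{\bA}(\theta)/\theta$ is the R\'enyi divergence of order $1+\theta$ from $U$, and $I_{\bA}$ is the Kullback--Leibler divergence. For a pair with correlation $\rho$ we write $g_\rho$, $\psi_\rho$, $I_\rho$, and we set $\chi(\rho)=\psi_\rho(1)$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item If $a\bA\preceq\bA'\preceq b\bA$, then $|\log(g_{\bA'}/g_{\bA})|\le\frac{vd}2\log(b/a)$. Hence, over matrices with eigenvalues bounded below, $\log g_{\bA}$ is bounded and Lipschitz in $\bA$, uniformly in $z$.
\item For a pair with sample correlation $r$, $g_\rho=(1-\rho^2)^{d/2}\,\Expect[e^{\rho r\xi_1\xi_2}]$, where $\xi_1^2,\xi_2^2$ are independent chi-square variables with $d$ degrees of freedom and $\xi_1,\xi_2>0$. The variable $r$ is strictly stochastically increasing in $\rho$, and $|r|$ is strictly stochastically increasing in $|\rho|$.
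\item For $\theta>0$, $\psi_\rho(\theta)$ is nondecreasing in $|\rho|$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
Part 1 and the formula in part 2 follow by rescaling $x$ in \eqref{eq:g}. Regressing one Gaussian column on the other shows that $r/\sqrt{1-r^2}$ has the law of $(\rho\xi_1/\sqrt{1-\rho^2}+\zeta)/\xi'$. Here $\zeta\sim\mathcal N(0,1)$, $\xi'>0$, and the three variables are independent with laws free of $\rho$. This gives the stochastic orderings. For $0<\eta\le\rho$, the function $g_\eta$ increases in $r$, so with norms taken under $U$,
\[
\|g_\eta\|_{1+\theta}^{1+\theta}=\Expect_\eta[g_\eta^\theta]\le\Expect_\rho[g_\eta^\theta]\le\|g_\rho\|_{1+\theta}\|g_\eta\|_{1+\theta}^\theta .
\]
Together with symmetry in the sign of $\rho$, this proves part 3.
\end{IEEEproof}

For a pattern $\bB$ and $S\subset\{1,\dots,q\}$, let $\bB_S$ be the principal submatrix on $S$. Write $\psi_S=\psi_{\bB_S}$ and $I_S=I_{\bB_S}$, and put
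\[
\ell_S=\log\frac{p^{|S|}}m .
\]
Define
\begin{equation}\label{eq:D}
D(\bB)=\begin{cases}
\displaystyle\min_S\ \sup_{0<\theta\le1}\frac{\theta\ell_S-\log(m/L)}{\psi_S(\theta)}, & m>L,\\[3ex]
\displaystyle\min_{\cP}\ \frac{L/m+\sum_{S\in\cP}\ell_S}{\sum_{S\in\cP}I_S}, & m\le L .
\end{cases}
\end{equation}
Here $S$ ranges over the subsets with $\bB_S\ne\bI$, and $\cP$ ranges over the nonempty families of disjoint such subsets. Let $D=\sup_{\bB\in\cB}D(\bB)$. By Lemma~\ref{lem:scale} in the appendix, $D$ is within constant factors of
\[
H=\log\frac{p^2}m-\log^+\frac mL+\frac Lm .
\]

\subsection{Interpretation of the formula}

The quantity $\ell_S$ is the cost, per copy, of saying where the sub-pattern $S$ is located. When $m\le L$, each copy must pay for locating the parts that are used, and must then supply $L/m$ further units of evidence.

When $m>L$, it is not necessary to locate a typical copy. The evidence comes from copies whose sample correlations happen to be unusually strong, and $\theta$ selects the relevant large deviation. At $\theta=1$ the evidence is a slight excess among many accidental correlations. This excess grows exponentially with time, which is the source of the term $\log L=\log\log\beta$.

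\section{Optimal QCD for High-Dimensional Random Matrices}\label{sec:qcd}

\subsection{The Stopping Rule}

At time $t$, and for a window length $N<t$, put $Y_a=(Z_a(t-N),\dots,Z_a(t-1))\in\Omega=\mathbb S^N$. Let $f_{\bA}$ be the product of $g_{\bA}$ over the window.

For each integer $j\ge2$, partition the spaces $\Omega^v$, $1\le v\le j$, into measurable \emph{cells}, with $\Omega$ itself a single cell, so that the following hold.
\begin{itemize}
\item[(C1)] For every $v\times v$ correlation matrix $\bA$ with eigenvalues at least $1/j$, $\log f_{\bA}$ varies by at most $N/j$ on each cell of $\Omega^v$.
\item[(C2)] The projection of a cell onto any subset of its $v$ coordinates lies in a single cell.
\end{itemize}
To construct the cells, bin the values of $N^{-1}\log f_{\bA}$ for $\bA$ in a finite net, and refine inductively in $v$. By Lemma~\ref{lem:basic}, the total number of cells is at most a number $J$ that depends only on $j$ and $n$. Cells of $U$-measure zero are ignored.

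A tuple $(a_1,\dots,a_v)$ \emph{falls in} a cell $\cT\subset\Omega^v$ if $(Y_{a_1},\dots,Y_{a_v})\in\cT$. Put
\[
\nu(\cT)=p^vU(\cT),\qquad u=\log\big(8\beta j^2N^2(J+1)\big).
\]
For each $(j,N)$ we run tests of two kinds.

\emph{Packing test.} Given a collection of disjoint tuples of sizes between $2$ and $j$, let $M_\cT$ be the number that fall in $\cT$. The test fires if some collection has
\begin{equation}\label{eq:score}
\sum_\cT M_\cT\log\frac{M_\cT}{e^2\nu(\cT)}\ge u+J .
\end{equation}

\emph{Screening test for a cell $\cT\subset\Omega^v$, $v\geq 2$.} Form the graph $G$ that joins two variables if they appear together in a tuple falling in $\cT$, and let $|G|$ be its number of edges. Delete all vertices whose degree in $G$ exceeds $\sqrt{|G|/u}$. On the current matrix, which was not used to build $G$, compute
\begin{equation}\label{eq:T}
T=\sum_{\text{remaining edges }ab}\big(R_{ab}(t)^2-1/d\big).
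\end{equation}
The test fires if $T>K_0\sqrt{|G|u}$, where $K_0=K_0(n)$ is the constant of Lemma~\ref{lem:T}.

Let $\tau_{\rm S}$ be the first time at which any of these tests fires, for any $j\geq2$ and $N<t$. This rule does not depend on $m$, $q$, $s$, $\lambda$ or $\cB$.

\subsection{QCD with Diagonal Pre-Change Dispersion Matrix}

\begin{theorem}\label{thm:main}
Let $\cC_0=\{\bI\}$. For all $p$ and $\beta$, and every nuisance sequence, $\Expect_\infty[\tau_{\rm S}]\ge\beta$. Along any sequence of triples $(p,m,\beta)$ with $\beta/H\to\infty$,
\[
D^*=(1+o(1))\,D,
\]
and the worst-case delay of $\tau_{\rm S}$ is $(1+o(1))D$.
\end{theorem}
\begin{IEEEproof}
See the appendix.
\end{IEEEproof}

The dimension may stay fixed or grow. Some condition like $\beta/H\to\infty$ is necessary, since the rule that always stops at time $\lceil\beta\rceil$ has delay at most $\lceil\beta\rceil$. The upper bound holds conditionally on any pre-change history, so the theorem also holds for the criterion of Lorden \cite{lorden}.

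\subsection{QCD with Unknown Row-Sparse Pre-Change Dispersion Matrix}

Let $\eta=\min_{\bB\in\cB}\max_{a\ne b}|B_{ab}|$ be the smallest maximal coherence of a pattern, and fix $0\le\eta_0<\eta$. Let $\cC_0$ now consist of all positive definite correlation matrices with at most $s$ nonzero off-diagonal entries in each row, each of magnitude at most $\eta_0$.

For a cell $\cT\subset\Omega^2$, let $\pi(\cT)$ be the largest probability that a pair with correlation in $[-\eta_0,\eta_0]$ falls in $\cT$. Let $\tau_{\rm R}$ be the rule that runs only the screening tests for such cells, with the threshold replaced by
\begin{equation}\label{eq:robust}
K_1\big(\sqrt{|G|u}+u+p\,\pi(\cT)\big),
\end{equation}
where $K_1=K_1(n,s)$ is a sufficiently large constant.

\begin{theorem}\label{thm:unknown}
For all $p$ and $\beta$, the rule $\tau_{\rm R}$ satisfies the false alarm constraint over $\cC_0$. Suppose that $\beta\to\infty$, that $m/p$ is bounded away from zero, and that $\log\log\beta=o(\log p)$. Then
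\[
D^*=(1+o(1))\,\frac{\log\log\beta}{\chi(\eta)},
\]
and $\tau_{\rm R}$ attains this delay.
\end{theorem}
\begin{IEEEproof}
See the appendix.
\end{IEEEproof}

This includes the purely high dimensional regime of \cite{bfh}, in which $p\to\infty$ first and $\beta\to\infty$ afterwards. The limit does not depend on $\eta_0$ or $s$, and it depends on the patterns only through $\eta$.

\subsection{QCD with a Summary Statistic}

Call a function of $(Z_1(t),\dots,Z_p(t))$ a \emph{symmetric summary} if it is invariant under permutations of the $p$ variables. Examples are the maximal kNN coherence, the hub counts of \cite{hr}, and the spectrum of the sample correlation matrix.

\begin{theorem}\label{thm:summary}
There is a constant $c>0$, independent of $p$, $m$ and $\beta$, with the following property. If $\beta\ge e^6$, then every rule that sees each matrix only through a fixed symmetric summary, and satisfies the false alarm constraint at $\bI$, has worst-case delay at least
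\[
c\,\min\big\{\sqrt\beta,\ (p/m)^2\log\beta\big\}.
\]
\end{theorem}
\begin{IEEEproof}
See the appendix.
\end{IEEEproof}

The loss arises because a symmetric summary cannot register that the \emph{same} variables are correlated in successive matrices.

\subsection{Discussion on the Assumptions}

The eigenvalue bound keeps the likelihood ratios bounded. The condition $m\le p/(2q)$ is needed for the lower bound, where the copies are hidden among isolated variables. The lower bound also uses the freedom of the locations and scales to vary with $t$. If they were known, shorter delays might be possible.

The rule $\tau_{\rm S}$ is designed to attain the limit, and we do not claim that it is practical: $J$ is large, and \eqref{eq:score} is a combinatorial optimization. In Theorem~\ref{thm:unknown}, one value of $j$ and one window length suffice to come within a factor $1+\epsilon$ of the limit. The work per matrix is then $O(p^2N)$, once the cells and thresholds are tabulated.

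\section{Examples}\label{sec:ex}

\emph{Maximal coherence.} Let $q=2$, and let $\cB$ contain the pairs with $\eta\le|\rho|\le1-\lambda$. By Lemma~\ref{lem:basic} the least favorable pair has $|\rho|=\eta$. For $m\le L$,
\[
D=\frac1{I_\eta}\Big(\log\frac{p^2}m+\frac{\log\beta}m\Big).
\]
For $m>L$, convexity of $\psi_\eta$ shows that the supremum in \eqref{eq:D} is attained at $\theta=1$ whenever $\psi_\eta'(1)\log(p^2L/m^2)\le\chi(\eta)\log(p^2/m)$. In that case
\[
D=\frac{2\log(p/m)+\log\log\beta}{\chi(\eta)} .
\]

\emph{Hubs.} Let $\cB$ be the class of hubs of degree $k$, and let $m=1$. Divergence from a product measure is superadditive, so $D(\bB)=\min_S(L+|S|\log p)/I_S$. The product of $g_{\pm\eta}$ over the $k$ edges of the hub, with the matching signs, is a probability density. Hence the whole hub has divergence at least $kI_\eta$, and
\[
D\le\frac{\log\beta+(k+1)\log p}{kI_\eta}.
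\]
For $k\geq2$, a single hub is therefore detected faster than a single pair of coherence $\eta$. When hubs are plentiful, Theorem~\ref{thm:unknown} shows that their degree no longer affects the first-order delay.

\section{Conclusions and Future Work}

We have found the first-order minimax delay for detecting the onset of any bounded correlation pattern in a sequence of elliptically contoured matrices, together with a rule that attains it. In the purely high dimensional regime the delay is doubly logarithmic in the mean time to false alarm, even when the pre-change correlations are unknown. We have not determined the delay for an unknown pre-change matrix outside that regime, or for pre-change matrices that contain strong pairs but no hubs. Patterns of growing size, and an efficient replacement for the packing test, also remain open.

\section*{Appendix}

The positive constants $c$ and $K$ may change from line to line. They depend only on $n,q,s,\lambda,\cB$, and in the proof of Theorem~\ref{thm:unknown} also on $\eta_0$ and the lower bound for $m/p$. Further dependence is shown by subscripts.

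We write $y=\log^+(m/L)$ and $\ell_2=\log(p^2/m)$, so that $H=\ell_2-y+L/m$. We write $f_S$ for $f_{\bB_S}$. Inside an expectation, it is evaluated at a sample from that density. For singletons, $f_S=1$ and $I_S=0$.

The graph of nonzero off-diagonal entries of the true correlation matrix is denoted by $\Gamma$. Disjoint sets of variables with no edge of $\Gamma$ between them have mutually independent Z-scores.

\subsection*{A. The Size of $D$}

Since $\log g_{\bB_S}$ is bounded, $0\le\psi_S''\le K$ on $[0,1]$. Therefore
\begin{equation}\label{eq:psi}
\theta I_S\le\psi_S(\theta)\le\theta I_S+K\theta^2 .
\end{equation}
The three quantities $\psi_S(1)$, $I_S$ and $\max_{a\ne b\in S}|B_{ab}|$ are continuous in $\bB_S$ and vanish only at $\bI$. By compactness, if one of them is bounded away from zero, then so are the others.

Let $D_1(\bB)$ and $D_2(\bB)$ be the first and second expressions in \eqref{eq:D}, with $\log(m/L)$ replaced by $y$. Both are now defined for all $m$.

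\begin{lemma}\label{lem:scale}
The following hold uniformly in $\bB\in\cB$.
\begin{enumerate}
\item $cH\le D(\bB)\le KH$, and $H\ge\log(16L)$.
\item A minimizing $S$ in $D_1(\bB)$ has $I_S\ge c$ and contains a pair with $|B_{ab}|\ge c$. A minimizing $\cP$ in $D_2(\bB)$ has $\sum_{S\in\cP}I_S\ge c$.
\item Let $H\to\infty$. If $L/m=o(H)$, then $D(\bB)\le(1+o(1))D_1(\bB)$. If $y=o(H)$, then $D_2(\bB)\le(1+o(1))D(\bB)$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
Since $p\ge4m$, we have $H\ge\log(16L)$ and $\ell_2-y\ge\log16$. Taking $\theta=1$ shows that the supremum for any $S$ is at least $(\ell_2-y)/\psi_S(1)$. For the most correlated pair in $\bB$, it is at most $(\ell_2-y)/I_S\le K(\ell_2-y)$, by \eqref{eq:psi}. So $D_1$ is of order $\ell_2-y$, and a minimizer has $\psi_S(1)\ge c$. In the same way, $D_2$ is of order $\ell_2+L/m$, and a minimizer has $\sum I_S\ge c$. This proves parts 1 and 2.

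The first claim of part 3 needs proof only when $m\le L$. Then $D_1=\min_S\ell_S/I_S$ and $D_2\le\min_S(L/m+\ell_S)/I_S$, while $\ell_S\ge H-L/m$.

The second claim needs proof only when $m>L$. Take the minimizer $S$ of $D_1$, and take $\theta=\sqrt{y/H}$. By \eqref{eq:psi},
\[
D_1\ge\frac{\ell_S-\sqrt{yH}}{I_S+K\theta}=(1-o(1))\frac{\ell_S}{I_S},
\]
whereas $D_2\le(1+\ell_S)/I_S$.
\end{IEEEproof}

\subsection*{B. Lower Bound}

Fix $\bB\in\cB$. Consider the block diagonal matrix made of $m$ copies of $\bB$ and $p-qm$ isolated variables. All its relabelings belong to $\cC_1$. Let $P_N$ be the law of $(Y_1,\dots,Y_p)$ over a window of length $N$, under a uniformly random relabeling, and let $\cK_N=\mathrm{KL}(P_N\|U)$.

For $N<\beta$, let $\Pi_N$ be the largest power against $P_N$ of a test that has level $N/\beta$ under $U$. Data processing gives
\begin{equation}\label{eq:fano}
\Pi_N\le\frac{\cK_N+\log2}{\log(\beta/N)} .
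\end{equation}
The next lemma combines the standard argument of \cite{lai} with a Hunt--Stein type reduction.

\begin{lemma}\label{lem:red}
Every rule that satisfies the false alarm constraint at $\bI$ has worst-case delay at least $(N+1)(1-\Pi_N)$. For a rule based on a symmetric summary, only tests based on the $N$ summaries need be considered in $\Pi_N$.
\end{lemma}

\begin{IEEEproof}
Let the matrices be Gaussian. Independently for each column and time, draw the scale $\sigma$ and location $\mu$ with $\log\sigma\sim\mathcal N(0,a)$ and $\mu\sim\mathcal N(0,b)$. A column $\mu\mathbf 1+\sigma w$ is equivalent to the triple formed by its Z-score, its mean $\mu+\sigma\bar w$, and the number $\log\sigma+\log\|w-\bar w\mathbf 1\|$.

Fix $\delta>0$. Take $a$ large, and then $b$ large. Under $\bI$ and under each relabeling, the law of $N$ matrices is then within $\delta$, in total variation, of the law of their Z-scores times one fixed Gaussian law for the other coordinates. Under $\bI$, the Z-scores are exactly independent of the other coordinates. Integrate a test over the null law of those coordinates. The result is a test on the Z-scores with the same level, whose power differs by at most $2\delta$.

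Under this prior we still have $\Expect_\infty[\tau]\ge\beta$. Hence there is a $\gamma$ with $\Prob_\infty(\tau\geq\gamma)>0$ and
\[
\Prob_\infty(\tau<\gamma+N\mid\tau\ge\gamma)\le N/\beta,
\]
for otherwise $\Expect_\infty[\tau]<N\sum_{i\ge0}(1-N/\beta)^i=\beta$.

The conditional probability of $\{\tau<\gamma+N\}$, given $\tau\ge\gamma$ and the matrices at times $\gamma,\dots,\gamma+N-1$, is therefore a test of level $N/\beta$. Its power is at most $\Pi_N+2\delta$. So the conditional delay under the prior and the random relabeling is at least $(N+1)(1-\Pi_N-2\delta)$. This is a weighted average of delays that appear in \eqref{eq:pollak}. Let $\delta\to0$.

For a rule based on a summary, no prior is needed, and the test just constructed is a function of the $N$ summaries.
\end{IEEEproof}

The main step of the lower bound is the following estimate.

\begin{lemma}\label{lem:info}
Let $\Phi_N=\max_\cP\sum_{S\in\cP}(NI_S-\ell_S)$, where the empty family is allowed. For all $N\ge1$,
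\begin{align}
\cK_N&\le Km\sum_{|S|\ge2}\Expect\log\big(1+e^{-\ell_S}f_S\big),\label{eq:KA}\\
\cK_N&\le m\big(\Phi_N+K\sqrt N\big).\label{eq:KB}
\end{align}
\end{lemma}

\begin{IEEEproof}
\emph{Step 1: pools.} Let $h=\lfloor p/(2q)\rfloor$, so that $h\ge m$ and $h\ge p/(4q)$. For $1\le i\le q$, let pool $i$ consist of the $i$th member of every copy together with $h$ isolated variables, in uniformly random order. Let $\kappa_i$ be the divergence from $U$ of the first $i$ pools. Then $\kappa_1=0$, and $\cK_N\le\kappa_q$ by data processing.

The increment $\kappa_i-\kappa_{i-1}$ is the mean conditional divergence of pool $i$ from $U$, given the earlier pools. Pool $i$ can be produced by shuffling $m$ \emph{groups} and some leftover isolated variables. Each group holds the $i$th member of one copy, at a random position among $\lfloor h/m\rfloor$ isolated variables. By data processing and the chain rule, the increment is at most the sum of the conditional divergences of the groups, each given the earlier pools and earlier groups. By convexity, further conditioning can only increase these divergences.

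\emph{Step 2: one group.} Let $\cQ$ be a partition of $\{1,\dots,i-1\}$, and let $0\le m'\le m$. For each non-singleton $S\in\cQ$, replace $m'$ isolated variables in each of the pools indexed by $S$ with $m'$ independent \emph{decoy} tuples of density $f_S$. We bound the increment in this modified model, to which Step 1 also applies.

Fix a copy, and reveal the positions of all the other copies. For each non-singleton $S\in\cQ$, reveal also, in random order, the positions of $m'+1$ tuples: the decoys and the $S$-part of the fixed copy. Discard everything that is now known to be unrelated to the fixed copy.

What remains is one list for each $S\in\cQ'=\cQ\cup\{\{i\}\}$, where the list for $\{i\}$ is the group. The length $w_S$ of list $S$ satisfies
\[
w_S=m'+1\ \ (|S|\ge2),\qquad w_S=h+1\ \ (|S|=1,\ S\neq\{i\}),\qquad w_{\{i\}}\ge h/m .
\]
Each entry of list $S$ has density $f_S$. Each list has one true entry, and the positions of the true entries are independent and uniform. The true entries jointly have density $f_{\{1,\dots,i\}}$, and all other entries are independent.

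By the chain rule, the conditional divergence of the group is at most the divergence of this joint law from the law under which all entries are independent. The corresponding likelihood ratio is the average of $f_{\{1,\dots,i\}}/\prod_{S\in\cQ'}f_S$ over all choices of one entry from each list.

Condition on the true entries and their positions. Consider a choice that is true exactly in the lists $\cR\subset\cQ'$, and let $W$ be the union of the sets in $\cR$. Its term has conditional mean $f_W/\prod_{S\in\cR}f_S$, which equals $1$ if $|\cR|\le1$. The fraction of such choices is at most $\prod_{S\in\cR}w_S^{-1}$. By Jensen's inequality, the increment is at most
\begin{equation}\label{eq:inc}
m\,\Expect\log\Big(1+\sum_{\cR\subset\cQ',\,|\cR|\ge2}\frac{f_W}{\prod_{S\in\cR}w_Sf_S}\Big).
\end{equation}

\emph{Step 3: proof of \eqref{eq:KA}.} Let $\cQ$ consist of singletons, so that there are no decoys. Then $\prod_{S\in\cR}w_S\ge h^{|W|}/m\ge c\,e^{\ell_W}$. Use the subadditivity of $\log(1+x)$, and sum over $i$.

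\emph{Step 4: proof of \eqref{eq:KB}.} Give a set $S$ the value $V(S)=NI_S-\ell_S$ if $|S|\ge2$, and the value $0$ if $|S|=1$. Let $\Phi(i)$ be the largest total value of a partition of $\{1,\dots,i\}$. Then $\Phi(i)$ is nondecreasing, $\Phi(1)=0$ and $\Phi(q)=\Phi_N$.

Take $\cQ$ optimal for $\Phi(i-1)$, and take $m'=\lfloor m/\sqrt N\rfloor$. The list lengths satisfy
\[
\sum_{S\in\cR}\log w_S\ge\ell_W-\sum_{S\in\cR,\,|S|\ge2}\ell_S-K\log(eN).
\]
Hence the logarithm of the term $\cR$ in \eqref{eq:inc} has mean at most
\[
V(W)-\sum_{S\in\cR}V(S)+K\sqrt N\le\Phi(i)-\Phi(i-1)+K\sqrt N .
\]
The inequality holds because merging the sets of $\cR$ turns $\cQ'$ into another partition of $\{1,\dots,i\}$. The same logarithm has standard deviation at most $K\sqrt N$. There are boundedly many terms, so \eqref{eq:inc} is at most $m(\Phi(i)-\Phi(i-1)+K\sqrt N)$.

It remains to remove the decoys. The density of the pools is an average, over placements, of products of block densities, each lying in $[e^{-KN},e^{KN}]$. So inserting the decoys changes the log density by at most $KNm'$ at every point, and altering one variable $Y_a$ changes it by at most $KN$. The models with and without decoys can be coupled so that they differ in at most $qm'$ variables. Hence the decoys change $\kappa_{i-1}$ and $\kappa_i$ by at most $KNm'\le Km\sqrt N$. Summing over $i$ gives \eqref{eq:KB}.
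\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}, lower bound]
The hypothesis forces $\beta\to\infty$, and hence $H\to\infty$. Choose $\bB$ with $D(\bB)\ge D-1$. Fix $\epsilon\in(0,1)$ and put $N=\lfloor(1-\epsilon)D(\bB)\rfloor$. By Lemma~\ref{lem:red}, it suffices to show that $\Pi_N\to0$. After passing to a subsequence, one of two cases holds.

\emph{Case 1: $L/m=o(H)$.} By Lemma~\ref{lem:scale}, eventually $N\le(1-\epsilon/2)D_1(\bB)$. We claim that there is a constant $\theta_\epsilon>0$ such that, for each $S$ with $|S|\ge2$, some $\theta\in[\theta_\epsilon,1]$ satisfies
\begin{equation}\label{eq:margin}
\theta\ell_S-y-N\psi_S(\theta)\ge c_\epsilon H .
\end{equation}

If $N\psi_S(1)\le(\ell_S-y)/2$, take $\theta=1$. Otherwise $\psi_S(1)\ge c$, and so $I_S\ge c$. Write the ratio in \eqref{eq:D} as $(\ell_S-y/\theta)/(\psi_S(\theta)/\theta)$. Its numerator is nondecreasing in $\theta$. By \eqref{eq:psi}, its denominator lies between $I_S$ and $I_S+K\theta$. So, for $\theta_\epsilon$ small enough, the ratio is at least $(1-\epsilon/4)D_1(\bB)$ at some $\theta\in[\theta_\epsilon,1]$. At that point the left side of \eqref{eq:margin} is at least $(\epsilon/4)D_1(\bB)\,\theta_\epsilon I_S$. This proves the claim.

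Now use $\log(1+x)\le x^\theta/\theta$, $\Expect[f_S^\theta]=e^{N\psi_S(\theta)}$ and $me^{-y}\le L$ in \eqref{eq:KA}. This gives
\[
\cK_N\le K_\epsilon Le^{-c_\epsilon H}.
\]
Since $\log(\beta/N)\to\infty$ and $L\le\log(\beta/N)+\log(KH)$, inequality \eqref{eq:fano} gives $\Pi_N\to0$.

\emph{Case 2: $L/m\ge\kappa H$ for some $\kappa>0$.} Eventually $m\le L$, so $D(\bB)=D_2(\bB)$ and $\Phi_N\le(1-\epsilon)L/m$. Also $m\sqrt N=o(L)$. So \eqref{eq:KB} gives $\cK_N\le(1-\epsilon+o(1))L$.

By symmetry, $\log(dP_N/dU)$ has the same law under every relabeling. Under a fixed relabeling it is a function of $N$ independent matrices, and altering one of them changes it by at most $Km$. By the Efron--Stein inequality, its variance is at most $KNm^2=o(L^2)$. Hence
\[
\Pi_N\le P_N\Big(\log\frac{dP_N}{dU}>(1-\epsilon/2)L\Big)+e^{(1-\epsilon/2)L}\,\frac N\beta\longrightarrow0 .
\]
\end{IEEEproof}

\subsection*{C. The Screening Test}

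We use the Hanson--Wright inequality \cite{rv} in its moment form. Suppose the coordinates of $X$ are independent, centered and bounded by $1$, and $\bA$ has zero diagonal. Then, for $u\ge1$ and an absolute constant $K$,
\[
\|X^T\bA X\|_{L^u}\le K\big(\sqrt u\,\|\bA\|_F+u\|\bA\|_{\rm op}\big).
\]
We also split sums with a bounded degree dependency graph into boundedly many sums of independent terms, as in \cite{janson}.

\begin{lemma}\label{lem:T}
Let $G$ be a fixed graph, and let $T$ be given by \eqref{eq:T} for one matrix.
\begin{enumerate}
\item Under $\bI$, $\Prob(T>K_0\sqrt{|G|u})\le e^{-u}$ for some $K_0=K_0(n)$.
\item If $\Gamma$ has degree at most $s$, then $\Prob(T>|G\cap\Gamma|+K\sqrt{|G|u})\le e^{-u}$ for some $K=K(n,s)$.
\item Fix $j$. Suppose that $\bC\in\cC_1$, that $G$ contains $M$ disjoint edges with $|C_{ab}|\ge1/j$, and that $M^2/(|G|u)\to\infty$. Then $\Prob(T\ge c_jM)\to1$.
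\end{enumerate}
\end{lemma}

\begin{IEEEproof}
1) The summand $R_{ab}^2-1/d$ is the trace inner product of $Z_aZ_a^T-\bI/d$ and $Z_bZ_b^T-\bI/d$. These matrices have centered entries bounded by $1$. So $T$ is a sum of $d^2$ quadratic forms in the adjacency matrix of the pruned graph. That matrix has Frobenius norm at most $\sqrt{2|G|}$, and operator norm at most $\sqrt{|G|/u}$. Hence $\|T\|_{L^u}\le K\sqrt{|G|u}$, and Markov's inequality applies. The same moment bound holds for the sum over any subgraph of the pruned graph.

2) Mark each vertex independently with probability $1/2$. Put $a$ in a random set $V$ if $a$ is marked, none of its $\Gamma$-neighbors is marked, and an independent coin with success probability $2^{\deg_\Gamma(a)-s}$ succeeds. Then $V$ contains no edge of $\Gamma$, and $\Prob(a\in V)=\alpha:=2^{-s-1}$. Also $\Prob(a,b\in V)=\alpha^2$ when $a$ and $b$ are at $\Gamma$-distance at least $3$.

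Let $T_V$ be the part of $T$ that comes from edges inside $V$. Then
\[
T=\alpha^{-2}\,\Expect_V[T_V]+T',
\]
where $T'$ is a sum over edges at $\Gamma$-distance at most $2$, with the bounded weights $1-\alpha^{-2}\Prob(a,b\in V)$. By part 1 and Minkowski's inequality, the first term has $L^u$ norm at most $K\sqrt{|G|u}$.

In $T'$, edges of $\Gamma$ have weight $1$ and the other terms have mean zero. So $\Expect[T']\le|G\cap\Gamma|$. The terms of $T'$ have a dependency graph of bounded degree, so Hoeffding's inequality gives $\|T'-\Expect T'\|_{L^u}\le K\sqrt{|G|u}$. Apply Markov's inequality.

3) At most $2\sqrt{|G|u}=o(M)$ vertices are deleted, so $(1-o(1))M$ of the given edges remain. By Lemma~\ref{lem:basic}, each of them has a summand with mean at least $c_j$, and every summand has nonnegative mean.

The summands for $ab$ and $a'b'$ are uncorrelated if $b'$ is at $\Gamma$-distance at least $3$ from $\{a,b\}$. Indeed, if $a'b'\in\Gamma$, then the two pairs are independent. If not, then $Z_{b'}$ is uniform and independent of $(Z_a,Z_b,Z_{a'})$. The same holds with $a'$ and $b'$ exchanged. So each summand is correlated with boundedly many others, and $\operatorname{Var}(T)\le K|G|=o(M^2)$. Apply Chebyshev's inequality, and halve $c_j$.
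\end{IEEEproof}

The next lemma deals with correlations outside the copies. Either they create few extra tuples in a cell, or they are themselves detectable in a projection of that cell.

\begin{lemma}\label{lem:cell}
There is a constant $K_*$, independent of $j$, with the following property. Fix $j\ge\max\{q,1/\lambda\}$, let $N\to\infty$, and let the window have correlation matrix $\bC\in\cC_1$. Let $\cT\subset\Omega^v$ be a cell, with $2\le v\le q$. Let $\mathcal A$ be a family of disjoint $v$-tuples, each containing a pair with $|C_{ab}|\ge1/j$. Let $x$ be the expected number of members of $\mathcal A$ that fall in $\cT$, and suppose that
\begin{equation}\label{eq:cellcond}
x\min\{1,\ x/\nu(\cT)\}\ge u\,e^{K_*N/j}.
\end{equation}
Then there is a cell, equal to $\cT$ if $v=2$, whose graph $G$ has the following property with probability tending to one. It contains $M\ge cx$ disjoint edges with $|C_{ab}|\ge1/j$, and $M^2/(|G|u)\ge c\,e^{N/j}$.
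\end{lemma}

\begin{IEEEproof}
Call a pair \emph{strong} if $|C_{ab}|\ge1/j$. Call a tuple \emph{connected} if its strong pairs connect it. For nonempty $P\subset\{1,\dots,v\}$, let $\cT_P$ be the cell that contains the projection of $\cT$ onto $P$. Let $x_P$ be the expected number of all $|P|$-tuples that fall in $\cT_P$, and put $\varrho_P=x_P/\nu(\cT_P)$. Then $x_P\ge x$, and $\varrho_P=1$ when $|P|=1$.

Consider a tuple indexed by $P$ whose connected components occupy the positions $P_1,\dots,P_r$, with $r\ge2$. By Lemma~\ref{lem:basic}, setting the correlations between components to zero changes its log density by at most $KN/j$. By (C1) and (C2), the tuple therefore falls in $\cT_P$ with probability at most
\[
e^{KN/j}\,U(\cT_P)\prod_{i=1}^r\frac{\Prob(\text{component $i$ falls in }\cT_{P_i})}{U(\cT_{P_i})} .
\]
Summing, the tuples with this component structure contribute at most
\begin{equation}\label{eq:disc}
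e^{KN/j}\,\nu(\cT_P)\prod_{i=1}^r\varrho_{P_i}
\end{equation}
to $x_P$. With this $K$, put $\Lambda=e^{(K+1)N/j}$ and $K_*=(q+1)(K+1)$. We now choose a cell and a family of \emph{good} tuples. Let $x'$ be the expected number of good tuples that fall in the chosen cell, and let $x''$ be the expected number of all tuples that do.

Suppose first that $\varrho_P\le\Lambda^{|P|-1}$ for every $P$. Choose the cell $\cT$, and call the members of $\mathcal A$ good. Then $x'=x$ and $x''\le\Lambda^{q-1}\nu(\cT)$.

Otherwise, let $P$ be a minimal set with $\varrho_P>\Lambda^{|P|-1}$. Then $|P|\geq 2$, and the product in \eqref{eq:disc} is at most $\Lambda^{|P|-2}$. There are at most $q^q$ component structures. So, for large $N$, the disconnected tuples contribute at most $x_P/2$. Choose the cell $\cT_P$, and call the connected tuples good. Then $x''=x_P\ge x$ and $x'\ge x''/2$.

In both cases $x'\ge x/2\to\infty$, and by \eqref{eq:cellcond},
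\[
(x')^2/x''\ge\tfrac14\Lambda^{-(q-1)}\,x\min\{1,x/\nu(\cT)\}\ge\tfrac14u\Lambda^2 .
\]
Each good tuple contains a strong pair, and it meets or is $\Gamma$-adjacent to only boundedly many other good tuples. By Chebyshev's inequality, at least $x'/2$ good tuples fall in the cell with probability tending to one. A greedy selection from them gives $M\ge cx'$ disjoint strong edges. By Markov's inequality, $|G|\le\Lambda x''$ with probability at least $1-q^2/\Lambda$. On these events $M^2/|G|\ge cu\Lambda$.
\end{IEEEproof}

\subsection*{D. False Alarm and Delay Bounds}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}, false alarms]
Under $\bI$, fix a vector of counts $(M_\cT)$. The probability that some collection of disjoint tuples realizes it is at most
\[
\prod_\cT\frac{\nu(\cT)^{M_\cT}}{M_\cT!}\le\prod_\cT\Big(\frac{e\,\nu(\cT)}{M_\cT}\Big)^{M_\cT}.
\]
If \eqref{eq:score} holds, this is at most $\exp(-u-J-\sum_\cT M_\cT)$. Summing over the count vectors, the packing test fires with probability at most $e^{-u-J}(1-1/e)^{-J}\le e^{-u}$.

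The graph $G$ is independent of the current matrix. So by Lemma~\ref{lem:T}, each screening test fires with probability at most $e^{-u}$. The choice of $u$ gives
\begin{equation}\label{eq:union}
\sum_{j\ge2}\sum_{N\ge1}2(J+1)e^{-u}\le\frac1{2\beta}.
\end{equation}
Hence $\Prob_\infty(\tau_{\rm S}\le t)\le t/(2\beta)$ for every $t$, and $\Expect_\infty[\tau_{\rm S}]\ge\beta$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}, upper bound]
Fix $\epsilon\in(0,1)$ and put $N=\lceil(1+\epsilon)D\rceil$. Take any sequence of matrices $\bC\in\cC_1$. We show that, when all $N+1$ matrices are post-change, a test with window length $N$ fires with probability $1-o(1)$. Since the sequence is arbitrary, this holds uniformly over $\cC_1$. Successive disjoint stretches of $N+1$ matrices are independent. So the delay is at most $(N+1)/(1-o(1))$, given any pre-change history.

After passing to a subsequence, one of two cases holds. In each case $j$ is a large constant, so that $u=L+O(\log H)$.

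\emph{Case 1: $y=o(H)$.} For each copy, with pattern $\bB$, take a minimizing family $\cP$ in $D_2(\bB)$. By Lemma~\ref{lem:scale}, eventually
\[
\sum_{S\in\cP}(NI_S-\ell_S)\ge L/m+c\epsilon H .
\]
Call the copy \emph{typical} if $\log f_S\ge N(I_S-1/j)$ for all $S\in\cP$. By Chebyshev's inequality this fails with probability at most $Kj^2/N$. By Markov's inequality, with probability tending to one there are $(1-o(1))m$ typical copies.

Collect the tuples $S\in\cP$ of all the typical copies. By (C1), the cell of such a tuple has $U(\cT)\le e^{-N(I_S-2/j)}$. If the collection has $r\ge m/2$ members, then $\sum_\cT M_\cT\log M_\cT\ge r\log(r/J)$ by convexity. So the left side of \eqref{eq:score} is at least the sum, over the collection, of
\[
NI_S-\ell_S-2N/j-2-\log(2J).
\]
For $j$ large, this sum is at least $(1-o(1))\,m\,(L/m+c\epsilon H/2)$. Since $L\le mH$, it eventually exceeds $L+c\epsilon mH/4>u+J$. The packing test fires.

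\emph{Case 2: $y\ge\kappa H$ for some $\kappa>0$.} Now $m=Le^y$ and $D(\bB)=D_1(\bB)$. For each copy, take a minimizing $S$ in $D_1(\bB)$. We first show that
\begin{equation}\label{eq:growth}
y+N\psi_S(\theta)-\theta\ell_S\ge c_{\epsilon,\kappa}H\qquad\text{for all }\theta\in[0,1].
\end{equation}
By the definition of $D_1$, the left side is at least $\epsilon D_1(\bB)\psi_S(\theta)\ge c\epsilon\theta H$. It is also at least $y-\theta\ell_S$, and $\ell_S\le y+D_1(\bB)\psi_S(1)\le K_\kappa y$. Use the second bound for $\theta\le1/(2K_\kappa)$, and the first bound otherwise.

Next let $\theta$ minimize $N\psi_S(\theta)-\theta\ell_S$ over $[0,1]$. Let $\widetilde{\Expect}$ denote expectation under the law tilted by $f_S^\theta$. Then
\[
\Expect\min\{1,e^{-\ell_S}f_S\}=e^{N\psi_S(\theta)-\theta\ell_S}\,\widetilde{\Expect}\,\varphi(\log f_S-\ell_S),
\qquad \varphi(z)=e^{-\theta z}\min\{1,e^z\}.
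\]
The tilted mean of $\log f_S-\ell_S$ is $z_0=N\psi_S'(\theta)-\ell_S$. By optimality of $\theta$, we have $z_0=0$ if $0<\theta<1$, $z_0\ge0$ if $\theta=0$, and $z_0\le0$ if $\theta=1$. In each case $\varphi(z_0)=1$. The function $\log\varphi$ is $1$-Lipschitz, and the tilted variance is at most $KN$. So the tilted expectation is at least $\frac12e^{-K\sqrt N}$. With \eqref{eq:growth}, this gives
\[
m\,\Expect\min\{1,e^{-\ell_S}f_S\}\ge Le^{c_1H}
\]
for large $H$, where $c_1>0$ does not depend on $j$.

Some cell $\cT$ carries at least a fraction $1/J$ of this expectation. Let $Q$ be the probability that the $S$-part of the copy falls in $\cT$. By (C1), $f_S\le e^{N/j}Q/U(\cT)$ on $\cT$. Therefore
\[
mQ\min\{1,\ mQ/\nu(\cT)\}\ge J^{-1}e^{-N/j}Le^{c_1H}.
\]
At least $m/J$ copies select the same cell. Let $\mathcal A$ consist of their $S$-parts. For $j$ large, each of these contains a pair with $|C_{ab}|\geq1/j$, by Lemma~\ref{lem:scale}. Also $x\geq(m/J)\min Q$, where the minimum is over $\mathcal A$. Hence
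\[
x\min\{1,x/\nu(\cT)\}\ge J^{-3}e^{-N/j}Le^{c_1H}.
\]
Since $N\le KH$, condition \eqref{eq:cellcond} eventually holds if $j$ is large. By Lemma~\ref{lem:cell} and part 3 of Lemma~\ref{lem:T}, some screening test fires with probability tending to one.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:unknown}]
\emph{False alarms.} For a cell $\cT\subset\Omega^2$, the count $|G\cap\Gamma|$ is a sum of indicators with total mean at most $ps\,\pi(\cT)$. Their dependency graph has bounded degree. Split them into boundedly many independent families, and apply the Chernoff bound to each. This gives $|G\cap\Gamma|\le K(p\pi(\cT)+u)$ with probability at least $1-e^{-u}$. By part 2 of Lemma~\ref{lem:T}, each test fires with probability at most $2e^{-u}$ if $K_1$ is large. Now \eqref{eq:union} applies as before.

\emph{Lower bound.} Here $L=p^{o(1)}<m$ and $H=\log L+O(1)$. Since $\bI\in\cC_0$, the lower bound of Theorem~\ref{thm:main} applies. Take a pattern with maximal coherence $\eta$, and put $\theta=1$ in \eqref{eq:D}. Each $S$ gives at least $\log(p^{|S|}L/m^2)/\psi_S(1)$. For $|S|\ge3$ this is at least $c\log p$, which is much larger than $\log L$. For a pair it is at least $\log L/\chi(\eta)$, by Lemma~\ref{lem:basic}.

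\emph{Upper bound.} Put $N=\lceil(1+\epsilon)\log L/\chi(\eta)\rceil$. In each copy choose a pair whose correlation $\rho$ has $|\rho|\ge\eta$. Since $\Expect_\rho[f_\rho]=e^{N\chi(\rho)}$, some cell $\cT$ carries at least a fraction $1/J$ of this expectation. Let $Q$ be the probability that the pair falls in $\cT$, and let $F=\sup_\cT f_\rho\le e^{KN}$. Then $QF\ge e^{N\chi(\rho)}/J$, and $f_\rho\ge Fe^{-N/j}$ on $\cT$. Therefore
\[
Q\ge e^{-KN}/J=p^{-o(1)},\qquad Q^2/U(\cT)\ge J^{-1}e^{-N/j}L^{1+\epsilon}.
\]

By Lemma~\ref{lem:basic} and compactness, $\Expect_{\rho_0}[g_\rho]\le e^{\chi(\rho)-c}$ whenever $|\rho_0|\le\eta_0$ and $\eta\le|\rho|\le1-\lambda$. Hence $\pi(\cT)Fe^{-N/j}\le e^{N\chi(\rho)-cN}$, which gives
\[
\pi(\cT)\le Je^{N/j-cN}Q .
\]

At least $m/J$ copies select the same cell. Let $\mathcal A$ consist of their pairs. Since $m\ge cp$, for $j$ large we have
\[
x=p^{1-o(1)},\qquad x^2/\nu(\cT)\ge cJ^{-3}e^{-N/j}L^{1+\epsilon},\qquad p\,\pi(\cT)=o(x).
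\]
So \eqref{eq:cellcond} eventually holds if $j$ is large. By Lemma~\ref{lem:cell}, with probability tending to one the graph of this same cell has $M\ge cx$ and $\sqrt{|G|u}=o(M)$. Since $M\le|G|$, also $u=o(M)$. Thus the threshold \eqref{eq:robust} is $o(M)$, and the test fires with probability tending to one by part 3 of Lemma~\ref{lem:T}. The delay bound follows as in Theorem~\ref{thm:main}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:summary}]
By \eqref{eq:KA}, $\cK_1\le K(m/p)^2$. Under every relabeling, the summaries are i.i.d., and each has the law that it has under $P_1$. So $N$ summaries have divergence at most $NK(m/p)^2$ from their null law. With this $K$, take
\[
N=\Big\lfloor\min\Big\{\sqrt\beta,\ \frac{(p/m)^2L}{8K}\Big\}\Big\rfloor .
\]
If $N=0$, the claim holds because every delay is at least one. Otherwise, as in \eqref{eq:fano}, a test of level $N/\beta$ based on the summaries has power at most $(L/8+\log2)/(L/2)\le1/2$. Lemma~\ref{lem:red} then gives a delay of at least $(N+1)/2$.
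\end{IEEEproof}

\end{document}
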